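# Heavy top effects on the $m_Z$–$m_W$ interdependence at three loops and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the first correction to the Yukawa limit of the relation between $G_\mu$ and the vector boson masses, of order $\alpha^n m_t^{2n-2}$, for every number of loops $n$, from all diagrams with at least $n-1$ closed fermion loops. The result consists of one-dimensional integrals of elementary functions and is exact in $m_H/m_t$ below the $t\bar t$ threshold. It reproduces the known two-loop term and gives the previously unknown $O(\alpha^3m_t^4/m_W^4)$ term with two fermion loops.

---

The prediction of $m_W$ from muon decay rests on the correction $\Delta r$ [1]. Its highest powers of $m_t$ belong to the Yukawa limit, in which the gauge couplings vanish, and are resummed through the $\rho$ parameter [2], known at two [3] and three loops [4]. Degrassi, Gambino, and Vicini [5] computed the first correction to this limit at two loops, $O(\alpha^2m_t^2/m_W^2)$, and found it comparable to the leading term. The two-loop calculation has since been completed [6], and the $O(\alpha^2\alpha_s)$ [7,8] and $O(\alpha\alpha_s^3)$ [9] corrections have been added.

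At third order only the purely electroweak term is still incomplete [8]. Its known parts are the Yukawa limit [4,10] and the diagrams with three fermion loops [7]. Corrections to the Yukawa limit were large both in Ref. [5] and in Ref. [8], and future colliders aim at an error of about 0.2 MeV on $m_W$. The purpose of this paper is to extend the result of Ref. [5] to all loop orders, through next-to-leading order in the number of fermion loops. At three loops this is the class that dominates the $m_t^6$ term for a light Higgs boson [4].

We use the large mass expansion [11], the electroweak chiral Lagrangian with $\rho\neq1$ [12], and the organization of $1/N_c$ corrections familiar from the Nambu–Jona-Lasinio model [13]. Earlier all-order treatments of the top contribution [14] concern the Yukawa limit of a model with a large flavour group.

We first fix the framework. All masses are pole masses, fermions other than the top are massless, $\alpha_s=0$, and $m_H<2m_t$ is counted as $O(m_t)$. We set $m_t$ and the $\overline{MS}$ scale to one, and define $W=m_W^2$, $Z=m_Z^2$, $h=m_H^2$, $w=W/Z$, and
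$$\xi=\frac{N_cG_\mu m_t^2}{8\sqrt2\pi^2},\qquad c^2=1-s^2=\frac w\rho,\qquad \eta=\frac{g^2}{16\pi^2}.$$
Here $\rho=1/(1-\Delta\rho)$ is the $\rho$ parameter of the Yukawa limit, which we take as input. At fixed $\xi$ one has $\Delta\rho=\xi+O(1/N_c)$ [2]. We work to first order in $\eta$ and to all orders in $\xi$.

If each fermion loop is shrunk to a point, an $n$-loop diagram with $n-1$ fermion loops has exactly one loop left. The diagrams we need are therefore the one-loop graphs of the action $\Gamma_0$, the sum of the classical action and the fermion determinant.

Loop momenta of order $m_t$ generate a low-energy theory with two decay constants, $v_W$ and $v_Z$. They also generate slopes $\Pi'/16\pi^2$ of the transverse Euclidean correlators of the currents $T_1$, $T_3$ and $Q$. Denoting the bosonic loops of the low-energy theory by $\delta_i$, we have
$$\begin{aligned}
\sqrt2G_\mu&=v_W^{-2}(1+\eta\delta_G),& W&=\tfrac14g^2v_W^2[1+\eta(\delta_W-\Pi'_{11})],\\
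4\pi\alpha&=\tfrac{g^2g'^2}{g^2+g'^2}[1+\eta(\delta_\alpha-s^2\Pi'_{QQ})],& Z&=\tfrac14(g^2+g'^2)v_Z^2[1+\eta(\delta_Z-\Pi'_{ZZ}/c^2)],
\end{aligned}$$
with $\Pi'_{ZZ}=\Pi'_{33}-2s^2\Pi'_{3Q}+s^4\Pi'_{QQ}$. For massless fermions $\Pi'$ means $\mathrm{Re}\,\Pi(q^2)/q^2$ on the relevant mass shell, and the mismatch between the two values of $\Pi'_{QQ}$ is $\Delta\alpha$. Finally,
$$1-v_Z^2/v_W^2=\Delta\rho+\eta\,(T_1+s^2T_2/c^2-\xi\delta_G).$$
The terms $T_1$ and $T_2$ come from a hard $SU(2)$ or hypercharge boson, and the last term from trading $v_W$ for $G_\mu$ in $\Delta\rho$. Eliminating $g,g',v_W,v_Z$ gives
$$m_W^2\Big(1-\frac{m_W^2}{\rho m_Z^2}\Big)=\frac{\pi\alpha}{\sqrt2G_\mu}\Big[1+\Delta\alpha+\frac{\alpha}{4\pi s^2}\,\mathcal R\Big],\tag{1a}$$
$$\mathcal R=\delta_G+\delta_W-\delta_\alpha-\frac{c^2}{s^2}\big(\delta_W-\delta_Z-\rho\xi\delta_G+\rho T_1\big)-\rho T_2+\frac U{s^2}-2S,\tag{1b}$$
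where $U=\Pi'_{11}-\Pi'_{33}$ and $S=\Pi'_{11}-\Pi'_{3Q}$. The one-loop fermionic terms are
$$U_f=-3\ln w+N_c\big(\tfrac7{36}-\tfrac\Lambda6\big),\qquad S_f=-3\ln w+\tfrac{N_c}9(1-\Lambda),\qquad \Lambda=\tfrac53-\ln Z .$$
In all other terms of $\mathcal R$ we may put $1/\rho=1-\xi$.

We begin with the $\delta_i$. Expanding the chiral Lagrangian with $v_Z^2=(1-\xi)v_W^2$ shows that only the Goldstone couplings differ from the standard ones. The factor $s^2$ of the $ZW\phi$ vertex becomes $s^2-\xi$, and the factor $c^2-s^2$ of the $Z\phi\phi$ vertex becomes $c^2-s^2+\xi$. The $\phi\chi$ loop acquires a factor $1-\xi$, and the seagull vertices give the $A_0$ terms below. In the Feynman gauge the standard one-loop graphs [15] then give
$$\begin{aligned}
\Sigma_W(p^2)={}&c^2G(W,Z)+s^2[G(W,0)+WB_0(W,0)]+\frac{(s^2-\xi)^2}{c^2}WB_0(W,Z)\\&-(1-\xi)B_{22}(W,Z)-\xi A_0(W),\\
c^2\Sigma_Z(p^2)={}&c^4G(W,W)+2(s^2-\xi)^2WB_0(W,W)-(c^2-s^2+\xi)^2B_{22}(W,W)\\&-2c^2(s^2-\xi)A_0(W).
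\end{aligned}\tag{2}$$
Here $A_0(x)=x(1-\ln x)$, $B_0$ and $B_{22}$ are the subtracted Passarino–Veltman functions, and
$$\tilde B_{22}=B_{22}-\tfrac14[A_0(x)+A_0(y)],\qquad G(x,y)=-(4p^2+x+y)B_0-8\tilde B_{22}-\tfrac23p^2 .$$
The ratio $\Sigma_{\gamma Z}(0)/Z$ has no explicit dependence on $\xi$, and Goldstone bosons do not couple to the leptons. The charge, vertex and box corrections are therefore those of Ref. [16]:
$$\begin{aligned}
&\delta_W=-\Sigma_W(W)/W,\qquad \delta_Z=-\Sigma_Z(Z)/Z,\qquad \delta_\alpha=s^2(\tfrac23-7\ln W),\\
&\delta_G=\frac{\Sigma_W(0)}W+6-4\ln Z+\frac{\ln w}{1-w}\big(1+w-5s^2+\tfrac32\rho\big).
\end{aligned}\tag{3}$$

We now turn to the hard loops. Let $k$ be the Euclidean boson momentum, $u=k^2$, $\omega=u+1$ and $\beta=u+4$. The quark loops are expressed through
$$L=\int_0^1\!dx\,\ln[1+x(1-x)u],\qquad f=\frac{2(L+2)}\beta,\qquad L'=\frac{1-f}u,\qquad J=\frac{f-2L'}\beta,$$
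$$\ell=\ln\omega,\qquad E=\frac{\omega\ell-u}{u^2},\qquad M=\omega E-1,\qquad Y=L-M,\qquad\lambda=\Lambda+2\ell .$$
The $tt$ and $tb$ scalar bubbles are $1/\epsilon-L$ and $1/\epsilon+1-uE$. We normalize the scalar doublet so that the charged Goldstone boson $\phi$ has unit residue, which fixes its bare kinetic coefficient by $Z_\Phi+2\xi/\epsilon=1-\xi$. The Landau gauge propagators of $\Gamma_0$ are then
$$\begin{aligned}
&D_\chi^{-1}=uz_\chi,\quad z_\chi=1-\xi-2\xi L,\qquad D_\phi^{-1}=uz_\phi,\quad z_\phi=1-\xi-2\xi M,\\
&D_H^{-1}=(1-\xi)(u+h)-2\xi[\beta L(u)-(4-h)L(-h)].
\end{aligned}\tag{4}$$
Every integrand below is understood as a power series in $\xi$. The label $\sigma=+1,-1$ stands for $H,\chi$.

A neutral current is specified by the charges $(a,r,b)$ of $(t_L,t_R,b_L)$, and we write $V,A=(a\pm r)/2$. Thus $T_3=(\frac12,0,-\frac12)$ and $Q=(\frac23,\frac23,-\frac13)$. We give quadratic forms in the charges; $\Pi'_{3Q}$ follows by polarization.

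The slopes receive three contributions. In the first, one scalar closes on a quark box. Let $p$ and $p'=p+k$ be the quark momenta, with $P=p^2$, $\tau=P+1$, likewise $P'$ and $\tau'$, and $y=p\cdot p'$. A self-energy insertion changes a quark propagator by $-i\not p\,(\alpha_LP_R+\alpha_RP_L)+\gamma$, where
$$\begin{aligned}
\sigma\text{ on }t:&\quad \alpha_L=\alpha_R=\frac{2\sigma+y(1-P)/P}{\tau^2\tau'},\qquad \gamma=\frac{\sigma(1-P)-2y}{\tau^2\tau'},\\
\phi\text{ on }t:&\quad -P\alpha_L=\alpha_R=\gamma=-\frac{2y}{\tau^2P'},\qquad\qquad \phi\text{ on }b:\quad \alpha_L=-\frac{2y}{P^2\tau'} .
\end{aligned}$$
We route the external momentum $q$ through the other quark line, of mass $m$. The coefficient of $q^2$ is
$$\frac{\frac43(a^2\alpha_L+r^2\alpha_R)P(P+3m^2)+8ar\,m^3\gamma}{(P+m^2)^3},\tag{5a}$$
with $a\to b$ for the bottom loop, and $a=\frac12$, $r=0$ for the charged current.

For vertex corrections, which occur only with neutral currents, we use the momenta $p\pm q/2$ and $p'\pm q/2$. Neutral and charged exchange give, respectively,
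$$-\frac{4\,[(V^2-A^2)(X_1+X_3)-2(V^2+A^2)X_2-\sigma(V^2X_4-A^2X_5)]}{\tau^2\tau'^2},\qquad-\frac{8b\,(rX_1-aX_2)}{P^2\tau'^2}.\tag{5b}$$
With $(\Omega,\Omega')=(\tau,\tau')$ in the first case and $(P,\tau')$ in the second, the angular averages are
$$\begin{aligned}
X_1&=\frac y4-\frac P8-\frac{y^2}{2\Omega}+\frac{(8y^2+PP')P}{36\Omega^2}+\text{sym},\qquad X_3=\frac P{4\Omega^2}-\frac1{2\Omega}+\text{sym},\\
X_2&=\frac14+\frac P{4\Omega}+\frac P{4\Omega'}-\frac{P^2}{6\Omega^2}-\frac{2PP'+y^2}{18\Omega'^2},\\
X_4&=\frac12+\frac{yP}{6\Omega^2}-\frac y{2\Omega}+\text{sym},\qquad X_5=\frac{5yP}{6\Omega^2}-\frac{3y}{2\Omega}+\text{sym},
\end{aligned}$$
where "sym" repeats all terms with primed and unprimed variables exchanged.

Since $2y=P+P'-u$, partial fractions reduce the integral $\int d^4p/\pi^2$ of Eqs. (5) to mass derivatives of bubbles. The $b\bar b$ cut produces the divergent integral $\int_0^1dP/P$. It multiplies a local vertex correction, so its value is fixed by the exact massless bubble, $\frac23\Lambda$. This gives $\Lambda-\frac13$ for the routing of (5a) and $\Lambda-\frac{11}{24}$ for that of (5b). The resulting kernels are
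$$\begin{aligned}
\beta K^\sigma={}&V^2\big[4J-\tfrac23+\sigma(\tfrac83+4f-4L'-4J)\big]\\&+A^2\big[\tfrac{26}9-\tfrac43(u+2)f-\tfrac43J+8\sigma(\tfrac13+J+L')\big],\\
9\omega^2K^\phi={}&(6u+8)a^2-2ur^2-6(u+2)ar+12(b^2-r^2)\omega^2\ell/u-b^2[12\lambda(u+2)+14u+4]\\&+br\,[12\lambda u-14u+12]+ab\,[24\lambda+6u-28],\\
K_{11}^\sigma={}&\tfrac\sigma3(2Y+2E-f)+\tfrac16\big[(3u+4)(Y+E)-(u+2)f-3-\ell+\ell/u\big],\\
K_{11}^\phi={}&\tfrac23\omega\ln(\omega/u)-\tfrac53+\omega(Y+E)-\tfrac16(3u+4)f+\tfrac23J .
\end{aligned}\tag{6}$$

In the second contribution, two scalars of virtualities $u_{1,2}=(k\pm q/2)^2$ join two vertices of $\Gamma_0$. For a transverse polarization $\varepsilon$, each vertex is $2k\cdot\varepsilon$ times a form factor. Let the current join quark lines 1 and 2, and let $M_i$ be the squared quark masses. With Feynman parameters $x_i$, define
$$C_0,\,C_3=\int\frac{d^2x\;\{1,\,x_3\}}{\sum x_iM_i+x_3(x_1u_1+x_2u_2)+x_1x_2q^2},$$
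$$\mathcal N=B_{13}(u_1)+B_{23}(u_2)-(2M_3+u_1+u_2-q^2)C_3-(M_1+M_2+q^2)C_0,$$
where $B_{ij}$ is the bubble of lines $i$ and $j$. The traces give the form factors $(a-r)F_0$ for $H\chi$, $F_c$ for $\phi\phi$, and $F_\sigma/2$ for the charged current:
$$\begin{aligned}
F_0&=Z_\Phi+\xi[\mathcal N-2C_0+2C_3]_{111},\qquad F_\sigma=Z_\Phi+\xi[\mathcal N-2\sigma C_3]_{101},\\
F_c&=(b-r)Z_\Phi+\xi b\,\mathcal N_{001}-\xi[r\mathcal N+2a(C_0-C_3)]_{110}.
\end{aligned}$$
The subscripts list $M_1M_2M_3$. The correlator is $-\int 4(k\cdot\varepsilon)^2\Phi$, with
$$\Phi_{11}=\tfrac14\sum_\sigma F_\sigma^2D_\sigma(u_1)D_\phi(u_2),\qquad \Phi=(a-r)^2F_0^2D_H(u_1)D_\chi(u_2)+F_c^2D_\phi(u_1)D_\phi(u_2).\tag{7}$$
Expanding in $q$ and dropping a total derivative, which vanishes in dimensional regularization, we find the slope $\int du\,u^2\mathcal D\Phi$, where
$$\mathcal D=\Big[\frac u3\,\partial_1\partial_2-\partial_{q^2}\Big]_{u_1=u_2=u,\ q^2=0},\qquad \partial_i=\partial/\partial u_i .$$
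At this point the parameter integrals are elementary:
$$\begin{aligned}
F_0&=z_\chi-2\xi,\qquad \mathcal DF_0=\xi\big[\tfrac16f-\tfrac59L'+(\tfrac u6+\tfrac59)J\big],\\
F_c&=(b-r)(uz_\phi)'-2(a-r)\xi E,\\
\mathcal DF_c&=\xi\Big[b\Big(\frac{6\lambda+1+3(u+2)E}{9\omega}-\frac\ell u\Big)-r\Big(\frac{2\ell}{3u}-\frac2{9\omega}\Big)-(a-r)\frac{3-4E}{9\omega}\Big],\\
F_\sigma&=z_\chi-\xi(\omega+\sigma)Y,\qquad \partial_1F_\sigma=-\xi\Big[2L'+(\omega+\sigma)\Big(L'-\frac{2\omega Y-1}{3u}\Big)\Big],\\
\mathcal DF_\sigma&=\xi\big[\tfrac19(2+3f-\omega Y)-\tfrac13(\omega+\sigma)(Y-2L')\big].
\end{aligned}\tag{8}$$
The other first derivatives follow from $\partial_1+\partial_2=d/du$ and the symmetry of $F_0$ and $F_c$ in $u_1,u_2$.

The third contribution comes from expressing the one-loop slopes through the pole mass. For $X=11,33,3Q$ they contain $-N_c\gamma_X\ln m_0^2$, with $\gamma_X=\frac13,\frac16,\frac29$, where $m_0$ is the top mass in $\Gamma_0$. Tadpoles only shift $m_0$, and so drop out. Averaging the top self-energy over the direction of $k$ and continuing to $P=-1$ gives
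$$N_c\ln m_0^2=\xi\Big(\mathrm{Pf}\!\int du\,\mathcal M+\mathcal M_0\Big),\qquad \mathcal M_0=\int_{-1}^0du\,\Big(\omega^2D_\phi-\frac1u\Big),$$
$$\mathcal M=D_\phi+\frac u2\sum_\sigma D_\sigma\Big[(u+2+2\sigma)\big(\sqrt{1+4/u}-1\big)-2\Big].\tag{9}$$
For an integrand that behaves as $C/u$ at the origin, $\mathrm{Pf}\!\int$ means $\lim_{u_0\to0}\big(\int_{u_0}^\infty+\,C\ln u_0\big)$.

Both ends of the $u$ integration need care before we set $d=4$. At large $u$, the terms of order $1/u$ come from two regions of the quark loop. If all its lines carry momenta of order $k$, the top mass is negligible. By $SU(2)$ symmetry the result is then the same for the three values of $X$, and it cancels in $U$ and $S$.

In the other region the $k$ loop shrinks to a local correction of the one-loop quark graph. Its mass part cancels in $d$ dimensions against the tail of $\mathcal M$. By the Ward identity, its vertex and field parts add up to the $k$ derivative of the quark self-energy integrand, which has the form $-\xi s_X(u^{-\epsilon}/z_\phi)'$. The $1/u$ terms of $\mathcal DF$ give, up to a common term,
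$$s_{11}=0,\qquad s_{33}=\tfrac13\Lambda-\tfrac7{18},\qquad s_{3Q}=\tfrac49\Lambda-\tfrac1{18}.$$
We cancel this tail by adding $\xi s_X(u^{1-\epsilon}/\omega z_\phi)'$, whose $d$-dimensional integral is zero. The differences then converge at each order in $\xi$.

At small $u$ the Goldstone loops have infrared poles, which cancel ultraviolet poles of Eqs. (2) and (3). The $O(\epsilon)$ terms of the measure and of the angular factor $1/d(d+2)$ leave $-\frac{11}6$ times the residue after minimal subtraction. Collecting everything,
$$\mathcal K_X=\xi u\sum_{i=H,\chi,\phi}K_X^iD_i+u^2\mathcal D\Phi_X-\xi\gamma_X\mathcal M+\xi s_X\Big(\frac u{\omega z_\phi}\Big)',$$
$$U=U_f+\mathrm{Pf}\!\int du\,(\mathcal K_{11}-\mathcal K_{33})-\tfrac16\xi\mathcal M_0+\tfrac{11}{72}\xi(3+\xi),\tag{10a}$$
$$S=S_f+\mathrm{Pf}\!\int du\,(\mathcal K_{11}-\mathcal K_{3Q})-\tfrac19\xi\mathcal M_0+\tfrac{11}{72}(1+3\xi).\tag{10b}$$

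It remains to find $T_1$ and $T_2$, which follow from the vacuum energy in a constant background field. In the Landau gauge the hard gauge boson is massless and does not mix with scalars. A quark bubble on it costs another power of $g^2$, and the hard vertex and box graphs on lepton lines are scaleless. Hence the gauge boson either forms a loop with one dressed scalar or closes on a single quark loop.

In the first case we need the vertices of $\Gamma_0$ that join the background, the hard boson and a scalar. In units of $v_W/2$, with $e=p\cdot\varepsilon$ and $\varepsilon\cdot k=0$, a $T_1$ background gives
$$\begin{aligned}
V_H&=Z_\Phi+2\xi\!\int\!\frac{y+P-4e^2}{P\tau\tau'}=z_\chi+\xi\big[\tfrac23(\omega Y-2)-uY\big],\qquad V_\chi=2\xi\!\int\!\frac{P-y}{P\tau\tau'}=\xi uY,\\
V_\phi&=(a+b-2r)Z_\Phi-4\xi\!\int\!\frac1{P\tau}\Big[\frac{ry+a(2e^2-P)}{\tau'}+\frac{b(2e^2-y)}{P'}\Big]\\
&=a\big[z_\chi+\tfrac23\xi(\omega Y-2)\big]-2r\,[z_\chi-\xi uY]+b\big[1-\xi+\tfrac23\xi(M+4+2u\ln u-2\omega^2\ell/u)\big].
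\end{aligned}$$
Here $(a,r,b)$ refer to the hard neutral boson. We write $V_3$ for $T_3$ and $V_B$ for the hypercharges $(\frac16,\frac23,\frac16)$. A $T_3$ background gives, for $H$ and $\phi$ respectively,
$$Z_\Phi+2\xi\!\int\!\frac{y-1}{\tau^2\tau'}=F_0,\qquad -2\xi\!\int\!\Big[\frac{2e^2-y}{\tau^2P'}-\frac{2e^2-P}{P^2\tau'}\Big]=2\xi(E-1).$$
Each pair of vertices changes $v^2/v_W^2$ by $-\frac34\int du\,V^2D$, times the squared gauge coupling over $16\pi^2$. The angular factor is now $(d-1)/d$, so minimal subtraction leaves $-\frac56$ times the residue. The differences converge at large $u$, because $V_H$ and $-V_B$ approach $F_0$, while $V_\chi$ and $V_3$ approach $2\xi$.

The second case is a pure two-loop effect, linear in $\xi$ and independent of $h$. For an abelian boson with $a=b$, the left-handed vertex graph gives
$$2a^2\!\int_{P'>P}\!dP\,dP'\,P^3\Big(\frac1{\tau\tau'}-\frac1{PP'}\Big)^2=a^2\Big(10-\frac{2\pi^2}3\Big).$$
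The field renormalization, the on-shell mass insertion and the right-handed vertex graph add $-3a^2-12ar+3r^2$. For $SU(2)$ the same topologies give $-\frac14(7-\frac23\pi^2)+\frac32$. The graphs with two background legs, or one, on the gauge line give
$$\frac{17}8-\frac12\,\mathrm{Pf}\!\int\!\frac{du}u\,[\omega L+(1-2u)M+u(\ln u-2)+2]=\frac{1+\pi^2}4,$$
$$3\!\int\!dP\,dP'\,\frac{\min(P,P')}{\max(P,P')}\,\frac{P'-P}{P\tau^2\tau'}=7-\pi^2 .$$
In the last integral minimal subtraction replaces the logarithm of the upper limit by $\frac56$. Altogether,
$$T_1=\xi\Big(7-\frac{7\pi^2}{12}\Big)-\frac58\xi^2+\frac34\,\mathrm{Pf}\!\int\!du\,\Big\{(F_0^2-V_H^2)D_H-V_\chi^2D_\chi+[8\xi^2(1-E)^2-V_3^2]D_\phi\Big\},\tag{11a}$$
$$T_2=\xi\Big(\frac7{36}-\frac{\pi^2}{54}\Big)+\frac58(1-\xi)^2+\frac34\,\mathrm{Pf}\!\int\!du\,\big\{F_0^2D_H-V_B^2D_\phi\big\}.\tag{11b}$$

**Equations (1), (3), (10) and (11) are the main result.** The term $\xi^{n-1}$ of $\mathcal R$ is its $n$-loop contribution.

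If $m_H$ is comparable to $m_Z$, the Higgs boson belongs to the low-energy theory. Its couplings follow from $V_H$, $F_0$ and $D_H$ at small momenta:
$$\kappa_W^2=\frac{(1-2\xi)^2}{1-7\xi/3},\qquad \kappa_Z^2=\frac{\rho^2(1-3\xi)^2}{1-7\xi/3}.$$
The hard integrals and $\rho$ already contain the large-$m_H$ limit of its loop. This case is therefore covered by adding the remainder to $\Sigma_x$, for $x=W,Z$:
$$\kappa_x^2\frac xW\Big[xB_0(x,h)-\tilde B_{22}(x,h)+\frac h8-x\Big(\frac58-\frac34\ln h\Big)+\frac{p^2}{12}\Big(\ln h-\frac56\Big)-\frac{A_0(x)}4\Big].\tag{12}$$

The result passes a check at every order in $\xi$. The ultraviolet poles of Eqs. (2) and (3) require the residues $\frac1{12}(1-\xi)$, $\frac1{12}(c^2-s^2+\xi)^2$ and $\frac13$ in the $W$, $Z$ and photon slopes. They require $\frac34\xi^2-\frac34(1-\xi)^2s^2/c^2-\frac{15}4\xi$ in the mass term. The two non-abelian graphs supply $-\frac{15}4\xi$, and the rest are the residues of Eqs. (7) and (11).

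At two loops we can compare with Ref. [5], from which no input was taken. Its next-to-leading terms correspond to
$$s^2\Delta\hat r_W^{(2)}-c^2\Delta\hat\rho^{(2)}=\eta\xi\Big\{\partial_\xi\Big[\frac{s^2\Sigma_W(0)+(c^2-s^2)\Sigma_W(W)-c^4\Sigma_Z(Z)}W+U-2s^2S-c^2T_1-s^2T_2\Big]-T_2\Big\}_{\xi=0},$$
with the derivative taken at fixed $c^2$ and masses. For $m_Z\ll m_H\ll m_t$ our integrals give
$$\begin{aligned}
\partial_\xi U&=\tfrac{\pi^2}9-\tfrac{101}{72}-\tfrac1{12}\ln h+\tfrac23\Lambda,&\partial_\xi T_1&=\tfrac{19}4-\tfrac{7\pi^2}{12}+\tfrac32\ln h,\\
\partial_\xi S&=\tfrac{\pi^2}9-\tfrac{257}{216}+\tfrac5{36}\ln h+\tfrac29\Lambda,&\partial_\xi T_2&=\tfrac{503}{72}-\tfrac{119\pi^2}{108}+\tfrac{11}4\ln h .
\end{aligned}$$
These reproduce the above combination of Eqs. (7) and (10) of Ref. [5] in that limit. For general $h$, the terms $\ell/(u+h)$ and $f/(u+h)$ of our integrands generate the functions $\mathrm{Li}_2(1-h)$ and $\phi(h/4)/h$ of that paper. Their coefficients agree exactly with its Eqs. (7b) and (10b).

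To see the size of the three-loop term we take $m_t=172.57$ GeV, $m_W=80.36$ GeV, $m_Z=91.188$ GeV and $h=0.526$, that is $m_H\simeq125.2$ GeV. An integration by parts shows that the $\Lambda$ dependence of the integrals (10) is proportional to
$$\xi\int_0^\infty du\,\Big(\frac1{\omega^2z_\phi}-\frac{\xi E}{\omega z_\phi^2}\Big)=\xi+O(\xi^3),$$
so we may set $\Lambda=0$ at order $\xi^2$. Also, $\mathcal M_0=\frac32+(2\pi^2-\frac{39}2)\xi+O(\xi^2)$.

The integrands are analytic for $|\mathrm{Im}\ln u|<\pi$, so the trapezoidal rule in $\ln u$ converges exponentially. We evaluated it by hand with step $\ln4$, using the ordinates in Table 1. At order $\xi$ the same rule agrees with the closed forms of Ref. [5] to better than 0.01. (In its Eq. (7b) we read $77/72$ for $77/12$, as its Eq. (7a) requires.) Through $\xi^2$ we find
$$\begin{aligned}
U-U_f&=(0.38+\tfrac23\Lambda)\xi-1.16\,\xi^2,& T_1&=-2.44\,\xi+12.29\,\xi^2,\\
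S-S_f&=0.123+(0.10+\tfrac29\Lambda)\xi-1.91\,\xi^2,& T_2&=1.107-5.36\,\xi-0.21\,\xi^2 .
\end{aligned}\tag{13}$$
At fixed masses, Eqs. (3) and (12) give
$$\begin{aligned}
\delta_W&=12.031+4.220\,\xi+0.044\,\xi^2,&\delta_G&=4.191+3.947\,\xi-1.749\,\xi^2,\\
\delta_Z&=8.930-9.316\,\xi-2.256\,\xi^2,&\delta_\alpha&=2.539+8.828\,\xi .
\end{aligned}$$
Without $U_f$ and $S_f$, the Taylor coefficients of $\mathcal R$ are then $\mathcal R_0=1.547$, $\mathcal R_1=36.85$ and $\mathcal R_2=-109.4$.

For use in the on-shell scheme, define $\Delta r$ by $m_W^2(1-w)=\pi\alpha(1+\Delta r)/\sqrt2G_\mu$, and let
$$t=\frac w{1-w},\qquad \eta_0=\frac\alpha{4\pi(1-w)},\qquad \xi_0=\frac{N_c\eta_0m_t^2}{4m_W^2}.$$
Then $\xi=\xi_0(1+\Delta r)$, and Eq. (1a) reads $\xi(1+t\Delta\rho)=\xi_0[1+\Delta\alpha+\eta_0\mathcal R/(1+t\Delta\rho)]$. Solving by iteration gives the complete $O(\alpha^3m_t^4/m_W^4)$ term with two fermion loops:
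$$\Delta r^{(3)}=\eta_0\xi_0^2\,(\mathcal R_2-4t\mathcal R_1+10t^2\mathcal R_0)-t\,\big\{3\Delta\alpha+\eta_0[5(1+t)U_f-8S_f]\big\}\,\Delta\rho^{(2)}.\tag{14}$$
Here $\Delta\rho^{(2)}=-1.95\,\xi_0^2$ is the two-loop Yukawa term [3].

The first term of Eq. (14) is $-435\,\eta_0\xi_0^2=-9.1\times10^{-5}$, which raises $m_W$ by about 1.5 MeV. Of this coefficient, $-44$ comes from the $\xi^2$ terms of Eq. (13). The second term is a product of known factors and equals $+9.2\times10^{-5}$ for $\Delta\alpha=0.059$. At the physical masses the two nearly cancel, so adding the known product alone would misstate this order by 1.5 MeV.

In summary, the first correction to the Yukawa limit of the $m_Z$–$m_W$ relation is given at every loop order, through next-to-leading order in the number of fermion loops, by Eqs. (1), (3), (10) and (11). Their two-loop term is the result of Ref. [5], and the higher terms are, to our knowledge, new. The $O(\alpha^3m_t^4)$ diagrams with fewer than two fermion loops and the terms of $O(\alpha^3m_t^2)$ are not included. The small sum in Eq. (14) is therefore not an estimate of the full $O(\alpha^3)$ correction.

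| $u$ | $U$ | $S$ | $T_1$ | $T_2$ |
|---|---|---|---|---|
| 1/64 | −0.004 | −0.005 | 0.162 | 0.027 |
| 1/16 | −0.030 | −0.029 | 0.509 | 0.068 |
| 1/4 | −0.146 | −0.139 | 1.400 | 0.118 |
| 1 | −0.354 | −0.387 | 2.877 | 0.053 |
| 4 | −0.266 | −0.454 | 3.546 | −0.199 |
| 16 | −0.085 | −0.253 | 2.367 | −0.378 |
| 64 | −0.023 | −0.079 | 1.007 | −0.289 |
| 256 | −0.007 | −0.015 | 0.341 | −0.139 |
| both tails | −0.004 | 0.001 | 0.214 | −0.065 |
| $C$ | −1/12 | 0 | 1 | −1 |

**Table 1.** Values of $uI(u)-C/\omega$, where $I$ is the $\xi^2$ coefficient of the integrand under $\mathrm{Pf}\!\int$ in Eqs. (10) and (11), for $h=0.526$ and $\Lambda=0$. The tails are extrapolated from the limiting behaviour. Each integral is $\ln4$ times the sum of the entries above the last row.

**References**

[1] A. Sirlin, Phys. Rev. D 22 (1980) 971.

[2] M. Consoli, W. Hollik, F. Jegerlehner, Phys. Lett. B 227 (1989) 167.

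[3] R. Barbieri et al., Phys. Lett. B 288 (1992) 95; J. Fleischer, O. V. Tarasov, F. Jegerlehner, Phys. Lett. B 319 (1993) 249.

[4] J. J. van der Bij et al., Phys. Lett. B 498 (2001) 156; M. Faisst, J. H. Kühn, T. Seidensticker, O. Veretin, Nucl. Phys. B 665 (2003) 649.

[5] G. Degrassi, P. Gambino, A. Vicini, Phys. Lett. B 383 (1996) 219, hep-ph/9603374.

[6] A. Freitas, W. Hollik, W. Walter, G. Weiglein, Phys. Lett. B 495 (2000) 338; M. Awramik, M. Czakon, Phys. Rev. Lett. 89 (2002) 241801; A. Onishchenko, O. Veretin, Phys. Lett. B 551 (2003) 111.

[7] L. Chen, A. Freitas, JHEP 07 (2020) 210; JHEP 03 (2021) 215.

[8] I. Dubovyk, A. Freitas, J. Gluza, J. Usovitsch, arXiv:2603.06571.

[9] A. Maier, P. Marquard, arXiv:2610.08282.

[10] S. P. Martin, arXiv:2507.15946.

[11] V. A. Smirnov, Mod. Phys. Lett. A 10 (1995) 1485.

[12] A. Nyffeler, A. Schenk, hep-ph/9907294; D. Bettinelli, R. Ferrari, A. Quadri, arXiv:0903.0281.

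[13] E. N. Nikolov et al., hep-ph/9602274; M. Oertel, M. Buballa, J. Wambach, hep-ph/0001239.

[14] K. Aoki, S. Peris, hep-ph/9207203; D. Bettinelli, J. J. van der Bij, arXiv:1003.6062.

[15] A. Denner, Fortsch. Phys. 41 (1993) 307; D. M. Pierce, J. A. Bagger, K. T. Matchev, R.-J. Zhang, Nucl. Phys. B 491 (1997) 3.

[16] G. Degrassi, S. Fanchiotti, A. Sirlin, Nucl. Phys. B 351 (1991) 49.
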